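\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\FB}{FB}

\title[Axial symmetry from a single barrier]{Finite index solutions to the Bernoulli problem:\\ axial symmetry from a single barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fern\'andez-Real, Florit-Simon and Serra: entire solutions to the one-phase Bernoulli problem with finite Morse index are axially symmetric in $\R^3$, and in each higher dimension in which stable solutions and stable cones are flat. One explicit barrier takes the place of the improvement of flatness and of the higher-order expansion at infinity.
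\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $D\subset\R^n$ be open. For a continuous function $u:D\to[0,\infty)$, put $\Omega:=\{u>0\}$ and $\FB(u):=\partial\Omega\cap D$. We call $u$ a \emph{classical solution} to the Bernoulli problem if $\FB(u)$ is a smooth hypersurface with $\Omega$ locally on one side of it, $u$ is smooth in $\Omega$ up to $\FB(u)$, and
\begin{equation}\label{eq:bernoulli}
\Delta u=0\quad\text{in }\Omega,\qquad |\nabla u|=1\quad\text{on }\FB(u).
\end{equation}
On $\FB(u)$, derivatives are always taken from within $\Omega$, so that $\nabla u$ is the inner unit normal. The solution is \emph{entire} if $D=\R^n$.

Problem \eqref{eq:bernoulli} is the Euler--Lagrange equation of the functional of Alt and Caffarelli \cite{AC81}, whose second variation is
\[
\mathcal Q_u(\varphi):=\int_\Omega|\nabla\varphi|^2\,dx-\int_{\FB(u)}H\varphi^2\,d\mathcal H^{n-1}.
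\]
Here $H=-D^2u(\nabla u,\nabla u)$ is the mean curvature of the free boundary. The solution is \emph{stable} in an open set $A\subset D$ if $\mathcal Q_u\ge0$ on $C_c^\infty(A)$. Its \emph{Morse index} is the supremum of the dimensions of the subspaces of $C_c^\infty(D)$ on which $\mathcal Q_u$ is negative definite.

Entire solutions of finite index were classified in the plane by Basulto and Kamburov \cite{BK24}, building on work of Traizet \cite{Tra14}. In higher dimensions, Fern\'andez-Real, Florit-Simon and Serra \cite{FFS26a} proved that they are axially symmetric whenever stable solutions and stable cones are flat. Their theorem is an input to the energy identity of \cite{LZ26}. It is also used in \cite{LWWY26}, where the two-ended solution is shown to be the one constructed in \cite{LWW21}.

The proof in \cite{FFS26a}, the only one we are aware of, rests on an expansion of each end of $u$ with error $O(|x|^{1-n-\alpha})$. This is obtained from two successive improvement of flatness schemes in annuli (see also \cite{FFS26b}). The coefficient of $|x|^{2-n}$ is then shown to be positive, the dipole term is used to locate the axis, and the moving planes are started by a case analysis of the expansion. The purpose of this article is to prove the same theorem without any of these steps.

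\subsection{Main results}

As in \cite{FFS26a}, let $n_*:=\min\{n_*^1,n_*^2\}$, where
\begin{itemize}
\item $n_*^1$ is the least $n$ for which some stable classical solution in $\R^n$ is not one-dimensional;
\item $n_*^2$ is the least $n$ for which some one-homogeneous stable classical solution in $\R^n\setminus\{0\}$ is not one-dimensional.
\end{itemize}
One has $n_*\ge4$ by \cite{CJK04,CFFS25} and $n_*\le 7$ by \cite{DSJ09}. According to the recent preprints \cite{FS26,OAI26,LZ26}, in fact $n_*=7$; see also the survey \cite{FR26}. We write $x=(x',x_n)$ and $r=|x'|$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{FFS26a}}]\label{thm:main}
Let $3\le n<n_*$, which includes the case $n=3$. Suppose that $u$ is an entire classical solution in $\R^n$ that has finite Morse index and is not one-dimensional. Then, up to a rigid motion and a rescaling, one of the following holds.
\begin{itemize}
\item $u(x)=\frac1{n-2}(1-|x|^{2-n})_+$.
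\item $u$ depends only on $r$ and $|x_n|$, with
\[
\partial_{x_n}u>0\quad\text{in }\Omega\cap\{x_n>0\},\qquad \partial_ru<0\quad\text{in }\Omega\cap\{r>0\}.
\]
Its zero set is $\{r\ge1,\ |x_n|\le g(r)\}$, where $g:[1,\infty)\to[0,\infty)$ satisfies $g(1)=0$ and $g'>0$ in $(1,\infty)$, and has a finite limit at infinity.
\end{itemize}
\end{theorem}

Say that an entire classical solution is \emph{flat at infinity} if
\begin{equation}\label{eq:flat}
|x|\,|D^2u(x)|\to0\qquad\text{as }|x|\to\infty,\quad x\in\overline\Omega.
\end{equation}
The index and the dimension enter only through \eqref{eq:flat}, which we derive in Section~\ref{sec:index} by a compactness argument. The rest of the proof works in all dimensions:

\begin{theorem}\label{thm:flat}
Let $n\ge3$. The conclusion of Theorem~\ref{thm:main} holds for every entire classical solution in $\R^n$ that is flat at infinity and is not one-dimensional.
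\end{theorem}

The new ingredient is the barrier
\[
\Phi=(|x|+\delta u)^{-\gamma},\qquad 0<\gamma<n-2,\quad 0<\delta\ll1.
\]
It is superharmonic in $\Omega$, and the term $\delta u$ makes its inner normal derivative at most $-c\Phi/|x|$ on the free boundary. This dominates every boundary term created by the curvature, since those are $o(\Phi/|x|)$ by \eqref{eq:flat}. The barrier involves no preferred direction, so it can be used before anything is known about the ends of $u$.

We use $\Phi$ twice. In Section~\ref{sec:exterior} we compare it with the subharmonic function $|D^2u|^{(n-2)/n}$, and obtain $|D^2u|\le C|x|^{-5/2}$. When the free boundary is unbounded, integration along rays then gives $u=(|x_n|-b)_++O(|x|^{-1/2})$ in suitable coordinates. In Section~\ref{sec:symmetry} we compare $\Phi$ with the difference between $u$ and a reflection of $u$. This yields a maximum principle at infinity, for which these rough asymptotics suffice. A single moving plane argument then treats the vertical direction, the horizontal directions, and the case of a compact free boundary.

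\begin{remark}
The outline (blow-down, asymptotics, moving planes) is that of \cite{FFS26a}, which in turn follows Schoen \cite{Sch83} and Serrin \cite{Ser71}. The subharmonicity of $|D^2u|^{(n-2)/n}$ goes back to Calder\'on and Zygmund \cite{CZ64}. Jerison and Savin \cite{JS15} used it, along with the boundary identities \eqref{eq:boundary} below, to study stable cones. Improving the decay of a curvature by means of such a refined Kato inequality is an idea familiar from the work of Bando, Kasue and Nakajima \cite{BKN89} on Ricci-flat ends. Moving planes based on a maximum principle at infinity, in place of an expansion, appear in \cite{LN93,Rei97}. The compactness argument of Section~\ref{sec:index} is of the kind used in \cite{KW24,CFFS25,FFS26a}; see also \cite{BK26}. For exterior solutions whose gradient is already known to stay near a fixed direction, a hodograph approach to the asymptotics is given in \cite{FK26}.
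\end{remark}

\begin{remark}
Besides classical elliptic theory, the proof quotes four published results: the gradient bound of \cite{KW24}, Weiss's monotonicity formula \cite{Wei98}, the higher regularity of \cite{KN77}, and Serrin's corner lemma \cite{Ser71}. Each is stated where it is needed. No result of \cite{FFS26a} is used, and \cite{CJK04,CFFS25} serve only to show that $3<n_*$. The fine expansion \cite[Theorem 1.6]{FFS26a} is a separate result, which we neither need nor reprove.
\end{remark}

\section{Solutions that are flat at infinity}\label{sec:exterior}

Throughout the paper $n\ge3$. In this section and in Section~\ref{sec:symmetry}, the positive constants $c$, $C$ and $R$ may depend on $u$. Our goal here is:

\begin{proposition}\label{prop:asymptotics}
Let $u$ be an entire classical solution that is flat at infinity and is not one-dimensional. Then $\Omega$ is connected, and one of the following holds.
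\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\{u=0\}$ is compact and nonempty, and $u$ has a finite limit $b$ at infinity.
\item The free boundary is unbounded and, after a rigid motion, there is $b\in\R$ such that
\begin{gather}
0\le u-(|x_n|-b)_+\le C|x|^{-1/2}\qquad\text{in }\R^n\setminus\{0\},\label{eq:asymp}\\
|\nabla u|\ge\tfrac12\quad\text{and}\quad 1-|\nabla u|^2\le Cu\,|x|^{-3/2}\qquad\text{in }\Omega\setminus B_R.\label{eq:asympgrad}
\end{gather}
\end{enumerate}
\end{proposition}

\subsection{Preliminaries}

Let $u$ be any entire classical solution. By \cite[Proposition A.5]{KW24},
\begin{equation}\label{eq:lip}
|\nabla u|\le1,
\end{equation}
so $u$ is $1$-Lipschitz in $\R^n$. Set
\[
z:=u-x\cdot\nabla u,\qquad\text{so that}\qquad\nabla z=-D^2u\,x\quad\text{in }\overline\Omega .
\]
Weiss's formula \cite[Theorem 3.1]{Wei98} states that
\[
W(s):=\frac1{s^n}\int_{B_s}\big(|\nabla u|^2+\mathbf 1_\Omega\big)-\frac1{s^{n+1}}\int_{\partial B_s}u^2
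\qquad\text{satisfies}\qquad W'(s)=\frac2{s^{n+2}}\int_{\partial B_s}z^2 .
\]
Since $W\le2|B_1|$, it follows that
\begin{equation}\label{eq:weiss}
\int_{\R^n\setminus B_1}|x|^{-n-2}z^2\,dx<\infty.
\end{equation}

Given $x_0\in\FB(u)$, choose coordinates in which $\nabla u(x_0)=e_n$, $\Omega=\{x_n>g(x')\}$ near $x_0$, and $D^2g(x_0')$ is diagonal. Differentiate the identities $u=0$ and $|\nabla u|^2=1$ twice along the graph, and use $\Delta u=\Delta u_n=0$. As in \cite[Section 2.1]{JS15}, this gives at $x_0$, for $i,j<n$,
\begin{equation}\label{eq:boundary}
u_{ij}=-g_{ij},\qquad u_{in}=0,\qquad u_{iin}=u_{nn}u_{ii}-u_{ii}^2,\qquad u_{nnn}=|D^2u|^2 .
\end{equation}
In particular $D^2u(x_0)$ is diagonal and $H(x_0)=-\Delta g(x_0')$.

We include the proof of the following known inequalities \cite{CZ64,JS15}.

\begin{lemma}\label{lem:kato}
Let $w:=|D^2u|$ be the Hilbert--Schmidt norm of the Hessian, and let $p:=\frac{n-2}n$. Wherever $w>0$,
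\[
\Delta w^p\ge0\quad\text{in }\Omega,\qquad|\nabla u\cdot\nabla w^p|\le C(n)\,w^{1+p}\quad\text{on }\FB(u).
\]
\end{lemma}

\begin{proof}
At a point where $D^2u$ is diagonal, $ww_k=\sum_iu_{ii}u_{iik}$, and so $w_k^2\le\sum_iu_{iik}^2$. Taking $k=n$ and using \eqref{eq:boundary} gives the second inequality.

For the first, $\Delta u_k=0$ implies $u_{kkk}^2\le(n-1)\sum_{i\ne k}u_{iik}^2$, that is, $\sum_{i\ne k}u_{iik}^2\ge\frac1n\sum_iu_{iik}^2$. Hence
\[
w\Delta w+|\nabla w|^2=|D^3u|^2\ge\sum_k\Big(\sum_iu_{iik}^2+2\sum_{i\ne k}u_{iik}^2\Big)\ge\Big(1+\frac2n\Big)|\nabla w|^2 ,
\]
and $\Delta w^p=pw^{p-2}\big(w\Delta w-\frac2n|\nabla w|^2\big)\ge0$.
\end{proof}

\subsection{The barrier and the decay of the Hessian}

For the rest of this section, $u$ is flat at infinity.

\begin{lemma}\label{lem:z}
We have $z(x)=o(|x|)$ as $|x|\to\infty$ in $\overline\Omega$.
\end{lemma}

\begin{proof}
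Let $x\in\overline\Omega$ with $s:=|x|$ large, and consider the segments of length $s/2$ issuing from $x$. As long as such a segment stays in $\overline\Omega$, \eqref{eq:flat} gives $\nabla u=\nabla u(x)+o(1)$ and $z=z(x)+o(s)$ on it. If $|\nabla u(x)|<\frac12$, none of these segments can reach the free boundary. If $|\nabla u(x)|\ge\frac12$, then $u$ increases along those that make an angle at most $\pi/3$ with $\nabla u(x)$, so these stay in $\Omega$. In both cases $z=z(x)+o(s)$ on a subset of $B_{s/2}(x)$ of measure at least $cs^n$. Therefore
\[
\frac{z(x)^2}{s^2}\le C\int_{\R^n\setminus B_{s/2}}|y|^{-n-2}z^2\,dy+o(1),
\]
which tends to zero by \eqref{eq:weiss}.
\end{proof}

\begin{lemma}[Barrier]\label{lem:barrier}
Let $0<\gamma<n-2$, and fix $\delta>0$ with $(\gamma+1)(1+\delta)^2<n-1$. Put $\Phi_\gamma:=(|x|+\delta u)^{-\gamma}$. There are $c,R>0$ such that, outside $B_R$, we have $c|x|^{-\gamma}\le\Phi_\gamma\le|x|^{-\gamma}$ and
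\[
\Delta\Phi_\gamma<0\quad\text{in }\Omega,\qquad
\nabla u\cdot\nabla\Phi_\gamma\le-\frac c{|x|}\,\Phi_\gamma\quad\text{in }\overline\Omega\cap\{|\nabla u|\ge\tfrac12\}.
\]
\end{lemma}

\begin{proof}
Let $\rho:=|x|+\delta u$. By \eqref{eq:lip}, $|x|\le\rho\le C|x|$ outside $B_1$, and $|\nabla\rho|\le1+\delta$. In $\Omega$ we have $\rho\Delta\rho=(n-1)\rho/|x|\ge n-1$, so
\[
\Delta\Phi_\gamma=-\gamma\rho^{-\gamma-2}\big(\rho\Delta\rho-(\gamma+1)|\nabla\rho|^2\big)<0 .
\]
Where $|\nabla u|\ge\frac12$, Lemma~\ref{lem:z} gives
\[
\nabla u\cdot\nabla\rho=\frac{u-z}{|x|}+\delta|\nabla u|^2\ge\frac\delta4-o(1).
\]
Since $\nabla\Phi_\gamma=-\gamma\Phi_\gamma\nabla\rho/\rho$, the last inequality of the lemma follows.
\end{proof}

\begin{lemma}[Decay of the Hessian]\label{lem:decay}
For each $\beta\in(0,n)$ there is $C$ such that $|D^2u|\le C|x|^{-\beta}$ in $\overline\Omega\setminus\{0\}$.
\end{lemma}

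\begin{proof}
Let $w$ and $p$ be as in Lemma~\ref{lem:kato}, and put $\gamma:=p\beta$. Both $\gamma$ and $p$ lie in $(0,n-2)$. Choose $c$ and $R$ so that Lemma~\ref{lem:barrier} holds for both exponents. By \eqref{eq:flat}, we may enlarge $R$ so that $C(n)w<c/|x|$ in $\overline\Omega\setminus B_R$. Choose $A>0$ with $w^p\le A\Phi_\gamma$ on $\overline\Omega\cap\partial B_R$, and for $\eps>0$ let
\[
\Psi:=A\Phi_\gamma+\eps\Phi_p .
\]
We claim that $w^p\le\Psi$ in $\overline\Omega\setminus B_R$.

By \eqref{eq:flat}, $w^p/\Psi\to0$ at infinity. So if the claim fails, $w^p/\Psi$ attains a maximum $m>1$ at some $x_0\in\overline\Omega$ with $|x_0|>R$. Then $w(x_0)>0$, and $w^p-m\Psi$ has a local maximum at $x_0$, equal to zero. The point $x_0$ is not in $\Omega$, because there $\Delta(w^p-m\Psi)>0$. It is not on $\FB(u)$ either, because there the inner normal derivative would be
\[
\nabla u\cdot\nabla(w^p-m\Psi)\ge\Big(\frac c{|x_0|}-C(n)w\Big)w^p>0 .
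\]
This proves the claim. Letting $\eps\to0$ gives $w\le C|x|^{-\beta}$ outside $B_R$, and $w$ is bounded in $\overline\Omega\cap B_R$.
\end{proof}

\subsection{Asymptotic structure}

We need Lemma~\ref{lem:decay} only for $\beta=\frac52$, in the form
\begin{equation}\label{eq:decay}
|D^2u|\le C|x|^{-5/2}\quad\text{and}\quad|\nabla z|\le C|x|^{-3/2}\qquad\text{in }\overline\Omega\setminus\{0\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:asymptotics}]
Since $u$ is not constant, $\FB(u)\ne\varnothing$ by Liouville's theorem. By the maximum principle, every component of $\Omega$ is unbounded. If $\FB(u)$ is bounded, it follows that $\Omega$ is connected and contains the exterior of a ball. A positive harmonic function in the exterior of a ball in $\R^n$, $n\ge3$, has a finite limit at infinity, so (i) holds. Assume from now on that $\FB(u)$ is unbounded.

\medskip
\noindent\textbf{Step 1.} Integration along rays.

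Let $R$ be large, let $x\in\overline\Omega\setminus B_R$, and suppose that $\xi:=\nabla u(x)$ satisfies $|\xi|\ge\frac12$. Consider the ray $y_t:=x+t\xi$, $t\ge0$. Lemma~\ref{lem:z} gives $x\cdot\xi\ge-|x|/4$, and hence $|y_t|\ge c(|x|+t)$. By \eqref{eq:decay}, as long as the ray stays in $\overline\Omega$ we have $|\nabla u(y_t)-\xi|\le C|x|^{-3/2}\le\frac18$. So $u$ increases along the ray, which therefore stays in $\Omega$ for all $t>0$.

By \eqref{eq:decay} again, $(\nabla u,z)$ has a limit $(e_x,-b_x)$ along the ray, and
\begin{equation}\label{eq:ray}
|\nabla u(y_t)-e_x|\le C|y_t|^{-3/2},\qquad|z(y_t)+b_x|\le C|y_t|^{-1/2}\qquad\text{for all }t\ge0,
\end{equation}
with $C$ independent of $x$. Put $\ell_x(y):=e_x\cdot y-b_x$. Since $u(y)=z(y)+y\cdot\nabla u(y)$,
\begin{equation}\label{eq:ray2}
|u(y_t)-\ell_x(y_t)|\le C|y_t|^{-1/2}\qquad\text{for all }t\ge0.
\end{equation}

\medskip
\noindent\textbf{Step 2.} We have $|\nabla u|\to1$ at infinity in $\overline\Omega$.

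Let $x\in\FB(u)\setminus B_R$. On its ray, $|\nabla u|\ge1-C|x|^{-3/2}$. Given $y\in\overline\Omega$ with $|y|\ge|x|$, follow a great circle of $\partial B_{|y|}$ from $y$ to a point of this ray, stopping earlier if the free boundary is met. Then \eqref{eq:decay} gives $|\nabla u(y)|\ge1-C|x|^{-3/2}$, and $|x|$ can be taken arbitrarily large.

After enlarging $R$, Step 1 thus applies to every $x\in\overline\Omega\setminus B_R$, and $|e_x|=1$. By \eqref{eq:ray}, $1-|\nabla u(x)|\le C|x|^{-3/2}$, which gives \eqref{eq:asympgrad} at the points where $u\ge1$. If $u(x)<1$, move from $x$ in the direction $-e_x$. Then $u$ decreases at rate at least $\frac12$, so the free boundary is reached within distance $2u(x)$. Hence $1-|\nabla u(x)|\le Cu(x)|x|^{-5/2}$, and \eqref{eq:asympgrad} holds at these points too.

\medskip
\noindent\textbf{Step 3.} We have $u\ge\ell_x$ in $\R^n$.

Since $|\xi-e_x|\le\frac18$, for large $t$ we have $|y_t-te_x|\le t/4$ and, by \eqref{eq:ray2}, $u(y_t)\ge3t/4$. By \eqref{eq:lip}, the segment from $y_t$ to $te_x$ then lies in $\Omega\setminus B_{t/2}$. So \eqref{eq:decay} and \eqref{eq:ray} give
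\begin{equation}\label{eq:axis}
\nabla u(te_x)=e_x+O(t^{-3/2}),\qquad z(te_x)=-b_x+O(t^{-1/2}).
\end{equation}
In particular $u(te_x)=t-b_x+o(1)$. For each $y\in\R^n$ we conclude that
\[
u(y)\ge\lim_{t\to\infty}\big(u(te_x)-|te_x-y|\big)=\ell_x(y).
\]

\medskip
\noindent\textbf{Step 4.} There are at most two ends.

Let $x,\bar x\in\Omega\setminus B_R$ with $e_x\ne-e_{\bar x}$. On the segment from $te_x$ to $te_{\bar x}$, Step 3 gives
\[
u\ge\tfrac12(\ell_x+\ell_{\bar x})=\tfrac t2(1+e_x\cdot e_{\bar x})-\tfrac12(b_x+b_{\bar x}).
\]
For large $t$, this segment therefore lies in $\Omega\setminus B_{ct}$. Hence $x$ and $\bar x$ belong to the same component of $\Omega$, and \eqref{eq:decay} and \eqref{eq:axis} show that $\ell_x=\ell_{\bar x}$. So at most two different functions $\ell_x$ occur, and if there are two, their gradients are opposite. Moreover, different components of $\Omega$ give different functions.

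\medskip
\noindent\textbf{Step 5.} Conclusion.

Suppose that the points of a component $V$ of $\Omega$ give only one function $\ell$. By Step 3 and \eqref{eq:ray2} with $t=0$, the harmonic function $u-\ell$ is nonnegative and tends to zero at infinity in $\overline V$. If it did not vanish identically, it would attain its maximum on $\partial V$, where Hopf's lemma would give
\[
0>\nabla u\cdot\nabla(u-\ell)=1-\nabla u\cdot\nabla\ell\ge0 .
\]
Hence $u=\ell$ in $V$, and $V=\{\ell>0\}$.

If only one function occurs altogether, or if $\Omega$ is disconnected, this applies to every component, and $u$ is one-dimensional. So $\Omega$ is connected and two functions occur. After a rigid motion they are $x_n-b$ and $-x_n-b$. The lower bound in \eqref{eq:asymp} now follows from Step 3, and the upper bound from \eqref{eq:ray2} with $t=0$.
\end{proof}

\section{Entire solutions with finite index}\label{sec:index}

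This section is independent of Proposition~\ref{prop:asymptotics}, and proves:

\begin{proposition}\label{prop:index}
Let $3\le n<n_*$. Every entire classical solution in $\R^n$ with finite Morse index is flat at infinity.
\end{proposition}

We begin with the standard local picture under a Hessian bound. Balls in $\R^{n-1}$ are denoted by $B'_s$.

\begin{lemma}\label{lem:sheets}
There is $\eps_0=\eps_0(n)>0$ with the following property. Let $u$ be an entire classical solution with $|D^2u|\le\eps_0$ in $\Omega\cap B_4$. Let $S$ be a component of $\Omega\cap B_1$ whose boundary meets $B_{1/2}$. Then, after a rotation,
\[
S=\{x\in B_1:x_n>g(x')\}\supset B_{1/8}(\tfrac34e_n),\qquad\partial_{x_n}u\ge\tfrac12\quad\text{in }S,
\]
and $\|g\|_{C^m(B'_1)}+\|u\|_{C^m(S)}\le C(n,m)$ for every $m$.
\end{lemma}

We call such components \emph{sheets}. They are disjoint, so there are at most $8^n$ of them.

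\begin{proof}
Take $y\in\partial S\cap B_{1/2}$ and rotate so that $\nabla u(y)=e_n$. By \eqref{eq:boundary}, the principal curvatures of $\FB(u)\cap B_4$ are bounded by $\eps_0$. So $\FB(u)$ contains the graph of a function $g$ on $B'_2$ that passes through $y$ and satisfies $|\nabla g|\le C\eps_0$. Along the vertical segments going up from this graph to height $2$, we have $|\nabla u-e_n|\le C\eps_0$ as long as they stay in $\overline\Omega$. Hence they do not return to the free boundary, and $\{|x'|<2,\ g(x')<x_n<2\}\subset\Omega$. The part of this set in $B_1$ is connected, and therefore equals $S$.

The higher-order bounds are those of Kinderlehrer and Nirenberg \cite{KN77}. The function $h$ defined by $x_n=h(x',u(x))$ is bounded in $C^2$ and solves a uniformly elliptic quasilinear equation, with the oblique condition $\partial_nh=(1+|\nabla'h|^2)^{1/2}$ on a flat boundary. Schauder estimates then bound all of its derivatives locally, up to that boundary.
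\end{proof}

In a limit of solutions, two sheets may touch. The next lemma says that this does not affect a component on which the limit is curved. It will serve for both the blow-up and the blow-down.

\begin{lemma}[Compactness]\label{lem:compact}
Let $U=\R^n$ or $U=\R^n\setminus\{0\}$, and let $u_k$ be entire classical solutions converging locally uniformly to $u_\infty$. Put $\Omega_k:=\{u_k>0\}$, and assume the following.
\begin{itemize}
\item For each open set $A\Subset U$ and all large $k$, $u_k$ is stable in $A$ and $|D^2u_k|\le C_A$ in $A\cap\Omega_k$.
\item There are $x_k\in\overline{\Omega_k}$ with $x_k\to x_\infty\in U$ and $|D^2u_k(x_k)|\ge c>0$.
\end{itemize}
Then, for some component $V$ of $\{u_\infty>0\}\cap U$, the function $v:=u_\infty\mathbf 1_V$ is a stable classical solution in $U$ that is not one-dimensional.
\end{lemma}

\begin{proof}
Given $y\in U$, translate $y$ to the origin and rescale so that Lemma~\ref{lem:sheets} applies to $u_k$ for all large $k$. Along a subsequence, one of two things happens.
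\begin{enumerate}[label=(\Alph*)]
\item $B_{1/2}\subset\Omega_k$ for all $k$. Then $u_k\to u_\infty$ smoothly in $B_{1/2}$, and $u_\infty$ is either positive or identically zero there.
\item $\Omega_k\cap B_{1/2}$ is covered by a fixed number of sheets, which converge smoothly, together with the restrictions of $u_k$ to them. The limit sheets $S^j$ are disjoint and cover $\{u_\infty>0\}\cap B_{1/2}$. In each of them $u_\infty$ is positive and harmonic, with $u_\infty=0$ and $|\nabla u_\infty|=1$ on the graph that bounds it.
\end{enumerate}
Taking $y=x_\infty$, we see that $D^2u_\infty\not\equiv0$ in some component $V$ of $\{u_\infty>0\}\cap U$. By analyticity, $D^2u_\infty$ does not vanish identically in any open subset of $V$.

Now let $y\in\partial V\cap U$. Then (B) occurs, and $y\in\partial S^1$ for some sheet $S^1\subset V$. Suppose that $y$ also lies on the boundary of another sheet $S^2$. The two sheets are disjoint, so they are tangent at $y$. In suitable coordinates near $y$ we have $S^1=\{x_n>g^1\}$ and $S^2=\{x_n<g^2\}$, where $g^1\ge g^2$, with equality and $\nabla g^1=\nabla g^2=0$ at $y'$. Their mean curvatures thus satisfy
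\[
H^1(y)+H^2(y)=-\Delta(g^1-g^2)(y')\le0 .
\]
On the other hand, consider $P:=1-|\nabla u_\infty|^2$ in each sheet. It is nonnegative by \eqref{eq:lip}, it satisfies $\Delta P=-2|D^2u_\infty|^2$, and on the graph it vanishes and has inner normal derivative $2H^j$. Hence $H^2(y)\ge0$, and $H^1(y)>0$ by Hopf's lemma. This is a contradiction.

So near each point of $\partial V\cap U$, the set $\Omega_k$ is a single sheet converging smoothly to $V$. In particular $v$ is a classical solution in $U$, and it is not one-dimensional because $D^2v\not\equiv0$ in $V$.

Finally, let $\varphi\in C_c^\infty(U)$. Cover $\overline V\cap\operatorname{supp}\varphi$ by finitely many such neighborhoods and by finitely many balls compactly contained in $V$. After a cutoff that does not change $\mathcal Q_v(\varphi)$, we may assume that $\varphi$ is supported in their union. Then $\mathcal Q_v(\varphi)=\lim\mathcal Q_{u_k}(\varphi)\ge0$ along a subsequence.
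\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
The solution is stable outside some ball. Otherwise there would be infinitely many test functions with disjoint supports and $\mathcal Q_u<0$.

\medskip
\noindent\textbf{Step 1.} The function $|x|\,|D^2u|$ is bounded in $\overline\Omega$.

Suppose that $|x_k|\,|D^2u(x_k)|\to\infty$, so that $|x_k|\to\infty$. Let $y_k$ maximize
\[
d_k(y)\,|D^2u(y)|,\qquad d_k(y):=\tfrac12|x_k|-|y-x_k|,
\]
over $\overline\Omega\cap\{d_k\ge0\}$. Put $\lambda_k:=|D^2u(y_k)|$ and $R_k:=\frac12\lambda_kd_k(y_k)$, so that $R_k\to\infty$. For large $k$, the solutions $u_k(x):=\lambda_ku(y_k+x/\lambda_k)$ are stable in $B_{R_k}$ and satisfy
\[
|D^2u_k(0)|=1,\qquad|D^2u_k|\le2\quad\text{in }B_{R_k}\cap\{u_k>0\}.
\]
By \eqref{eq:lip}, $u_k$ is harmonic in the ball of radius $u_k(0)$ about the origin, so interior estimates give $u_k(0)\le C$. Thus a subsequence converges locally uniformly. Lemma~\ref{lem:compact} with $U=\R^n$ now contradicts $n<n_*^1$.

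\medskip
\noindent\textbf{Step 2.} Conclusion.

Suppose that $s_k:=|x_k|\to\infty$ and $s_k|D^2u(x_k)|\ge c>0$. Along a subsequence, $x_k/s_k$ converges and $u_k(x):=u(s_kx)/s_k$ converges locally uniformly to some $u_\infty$. By \eqref{eq:weiss}, $u_k-x\cdot\nabla u_k\to0$ in $L^2_{\rm loc}(\R^n\setminus\{0\})$. Hence $u_\infty$ is one-homogeneous, and the components of $\{u_\infty>0\}$ are cones. By Step 1, Lemma~\ref{lem:compact} applies with $U=\R^n\setminus\{0\}$. The resulting solution is one-homogeneous, which contradicts $n<n_*^2$.
\end{proof}

\section{Symmetry for solutions that are flat at infinity}\label{sec:symmetry}

Let $u$ be as in Proposition~\ref{prop:asymptotics}. For a unit vector $e$ and $t\in\R$, let $\sigma_t$ be the reflection in the hyperplane $\{x\cdot e=t\}$, and put
\[
\Sigma_t:=\{x\cdot e>t\},\qquad u_t^*:=u\circ\sigma_t .
\]
We move the planes over an interval $I$ of values of $t$, and treat three situations at once:
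\begin{enumerate}[label=(\alph*)]
\item case (i) of Proposition~\ref{prop:asymptotics}, with $e$ arbitrary and $I=\R$;
\item case (ii), with $e\perp e_n$ and $I=\R$;
\item case (ii), with $e=\pm e_n$ and $I=(-\infty,0]$.
\end{enumerate}
In each of them we consider the relatively closed set
\[
T:=\{t\in I:u\le u_t^*\text{ in }\Sigma_t\}.
\]

\begin{proposition}\label{prop:planes}
The set $T$ contains all large negative $t$ in situations \textup{(a)} and \textup{(c)}, and all large positive $t$ in situation \textup{(b)}. Moreover, let $J\subset I$ be an interval that meets $T$, and suppose that $u_t^*\not\equiv u$ for all $t\in J$. Then $J\subset T$, and $\partial_eu<0$ in $\overline\Omega\cap\{x\cdot e\in J\}$.
\end{proposition}

\subsection{Moving planes}

The first lemma reduces the comparison to a bounded set. It is the second use of the barrier.

\begin{lemma}[Maximum principle at infinity]\label{lem:infinity}
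There is $R>0$, independent of $t$, with the following property. Put $K_t:=\sigma_t(\overline{B_R})$ in situation \textup{(a)}, and $K_t:=\overline{B_R}$ in situations \textup{(b)} and \textup{(c)}. If $t\in I$ and $u\le u_t^*$ in $\Sigma_t\cap K_t$, then $t\in T$.
\end{lemma}

\begin{proof}
In situation (a), choose $R$ with $\{u=0\}\subset B_R$. Then $u-u_t^*$ is subharmonic in $\Sigma_t\setminus K_t$, is nonpositive on the boundary of this set, and tends to zero at infinity. So it is nonpositive.

In situations (b) and (c), we have $|(\sigma_tx)_n|\ge|x_n|$ for $x\in\Sigma_t$. Hence \eqref{eq:asymp} gives
\[
u-u_t^*\le C|x|^{-1/2}\qquad\text{in }\Sigma_t .
\]
Let $\Phi:=\Phi_{1/4}$ be the barrier of Lemma~\ref{lem:barrier}, and take $R$ so large that this lemma and \eqref{eq:asympgrad} hold outside $B_R$. If $t\notin T$, then $(u-u_t^*)/\Phi$ attains a maximum $m>0$ over $\overline{\Sigma_t}\setminus B_R$, at a point $x_0\in\Sigma_t\setminus\overline{B_R}$. In particular $u(x_0)>0$. So
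\[
\psi:=u-m\Phi
\]
is smooth near $x_0$, satisfies $\Delta\psi>0$, and touches $u_t^*$ from below at $x_0$. Thus $u_t^*$ is not harmonic near $x_0$, which forces $u_t^*(x_0)=0$, that is, $m\Phi(x_0)=u(x_0)$. By Lemma~\ref{lem:barrier} and \eqref{eq:asympgrad}, at $x_0$ we then have
\[
|\nabla\psi|^2\ge|\nabla u|^2-2m\nabla u\cdot\nabla\Phi\ge1-\frac{Cu}{|x_0|^{3/2}}+\frac{2cu}{|x_0|}.
\]
The constants here do not depend on $t$, so the right-hand side exceeds $1$ once $R$ is large. But a function with $|\nabla\psi(x_0)|>1$ cannot touch the $1$-Lipschitz function $u_t^*$ from below at $x_0$.
\end{proof}

The second lemma is Serrin's boundary point argument. It uses the following case of his corner lemma \cite[Lemma 1]{Ser71}. Let $B$ be a ball, let $x\in\partial B$, and let $\Sigma$ be an open half-space whose boundary contains $x$ and the center of $B$. Suppose that $v\in C^2(\overline{B\cap\Sigma})$ is positive and harmonic in $B\cap\Sigma$, with $v(x)=0$. Then $\partial_\tau v(x)>0$ or $\partial_\tau^2v(x)>0$, for each direction $\tau$ that enters $B\cap\Sigma$ non-tangentially at $x$.

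\begin{lemma}\label{lem:strict}
Let $t\in T$ with $u_t^*\not\equiv u$. Then $u<u_t^*$ in $\overline\Omega\cap\Sigma_t$, and $\partial_eu<0$ on $\overline\Omega\cap\partial\Sigma_t$.
\end{lemma}

\begin{proof}
The function $v:=u_t^*-u$ is nonnegative and harmonic in $\Omega\cap\Sigma_t$, and smooth in its closure. If $v$ vanishes at a point of $\Omega\cap\Sigma_t$, then it vanishes nearby. The set of points of $\Omega$ near which $u_t^*=u$ is open, and it is relatively closed by analyticity. Since $\Omega$ is connected, we would get $u_t^*=u$ in $\Omega$, hence $\sigma_t(\Omega)=\Omega$ and $u_t^*\equiv u$. Therefore $v>0$ in $\Omega\cap\Sigma_t$.

If $v$ vanished at a point of $\FB(u)\cap\Sigma_t$, Hopf's lemma would give $0<\nabla u\cdot\nabla v=\nabla u\cdot\nabla u_t^*-1\le0$. This proves the first assertion.

At a point of $\Omega\cap\partial\Sigma_t$, Hopf's lemma gives $0<\partial_ev=-2\partial_eu$. It remains to consider $x\in\FB(u)\cap\partial\Sigma_t$. Put $\nu:=\nabla u(x)$. If $\nu\cdot e>0$, then $u(x+se)>0=u(x-se)$ for small $s>0$, which contradicts $t\in T$. If $\nu\cdot e=0$, take $\tau:=\nu+e$. Then
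\[
\partial_\tau v(x)=0,\qquad\partial_\tau^2v(x)=D^2u(\nu-e,\nu-e)-D^2u(\nu+e,\nu+e)=-4D^2u(\nu,e)=0
\]
by \eqref{eq:boundary}. This contradicts the corner lemma, applied with a small ball $B\subset\Omega$ tangent to $\FB(u)$ at $x$. Hence $\partial_eu(x)=\nu\cdot e<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planes}]
The set $\Sigma_t\cap K_t$ is empty for $t\le-R$ in situation (a), and for $t\ge R$ in situation (b). In situation (c), \eqref{eq:asymp} shows that $u_t^*\to\infty$ uniformly in $\overline{B_R}$ as $t\to-\infty$. So the first assertion follows from Lemma~\ref{lem:infinity}.

For the second, by Lemma~\ref{lem:strict} it suffices to show that $T\cap J$ is open in $J$. Suppose that $t\in T\cap J$ is the limit of points $t_k\in J\setminus T$. By Lemma~\ref{lem:infinity}, there is a bounded sequence $x_k\in\Sigma_{t_k}$ with
\begin{equation}\label{eq:violation}
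u(x_k)>u(\sigma_{t_k}x_k).
\end{equation}
A subsequence converges to some $x\in\overline\Omega\cap\overline{\Sigma_t}$ with $u(x)\ge u_t^*(x)$. By Lemma~\ref{lem:strict}, $x\in\partial\Sigma_t$ and $\partial_eu(x)<0$. Hence $u$ is nonincreasing in the direction $e$ in a ball around $x$. For large $k$ this ball contains both $x_k$ and $\sigma_{t_k}x_k$, which contradicts \eqref{eq:violation}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:flat}}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
We apply Proposition~\ref{prop:asymptotics}, and put $m:=n$ in case (i) and $m:=n-1$ in case (ii).

\medskip
\noindent\textbf{Step 1.} Rotational symmetry.

Let $e\in\R^m=\operatorname{span}(e_1,\dots,e_m)$ be a unit vector, so that we are in situation (a) or (b). We claim that $u$ has exactly one hyperplane of symmetry orthogonal to $e$. If it had none, Proposition~\ref{prop:planes} would give $T=\R$ for both $e$ and $-e$. Then $u\le u_t^*$ on both sides of $\partial\Sigma_t$, so $u_t^*\equiv u$ after all. If it had two, $u$ would be periodic in the direction $e$. It would then coincide with its asymptotic profile, $b$ or $(|x_n|-b)_+$, and be one-dimensional.

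Translate in $\R^m$ so that the hyperplanes for $e_1,\dots,e_m$ pass through the origin. Then $u$ is invariant under changing the signs of all of $x_1,\dots,x_m$. This map sends $\{x\cdot e=t\}$ to $\{x\cdot e=-t\}$, so by uniqueness all the hyperplanes pass through the origin. Hence $u$ is invariant under $O(m)$.

In case (i), $u$ is radial and the connected set $\Omega$ is the exterior of a ball. After rescaling its radius to $1$, \eqref{eq:bernoulli} gives $u=\frac1{n-2}(1-|x|^{2-n})_+$. From now on we are in case (ii), and $u=u(r,x_n)$.

\medskip
\noindent\textbf{Step 2.} Monotonicity and evenness.

Proposition~\ref{prop:planes} in situation (b), with $J=(0,\infty)$, gives $\partial_ru<0$ in $\overline\Omega\cap\{r>0\}$. In situation (c), \eqref{eq:asymp} shows that $u_t^*\not\equiv u$ for $t<0$. So we may take $J=(-\infty,0)$, and $0\in T$ because $T$ is closed. Using this for both $e=e_n$ and $e=-e_n$, we find that $u$ is even in $x_n$ and that $\partial_{x_n}u>0$ in $\overline\Omega\cap\{x_n>0\}$.

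\medskip
\noindent\textbf{Step 3.} The zero set.

By Step 2, $u$ is nonincreasing in $r$ and nondecreasing in $|x_n|$. Since $u$ vanishes somewhere, $\{r:u(r,0)=0\}=[r_0,\infty)$ for some $r_0\ge0$. We have $r_0>0$, since otherwise $\{x_n=0\}$ would disconnect $\Omega$. Rescale so that $r_0=1$. Then
\[
\{u=0\}=\{r\ge1,\ |x_n|\le g(r)\}
\]
for a nondecreasing function $g\ge0$. By \eqref{eq:asymp}, $g$ is bounded, so it has a finite limit at infinity.

If $g(1)>0$, then $\FB(u)$ contains the cylinder $\{r=1,\ 0<x_n<g(1)\}$, on which $\partial_{x_n}u=0$. This contradicts Step 2, so $g(1)=0$. If $g(r_1)=0$ for some $r_1>1$, then $\Omega$ lies on both sides of $\{1<r<r_1,\ x_n=0\}\subset\FB(u)$, which is impossible for a classical solution. So $g>0$ in $(1,\infty)$. Finally, by Step 2 and the implicit function theorem, $g$ is smooth in $(1,\infty)$, with $g'=-\partial_ru/\partial_{x_n}u>0$.
\end{proof}

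\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:index}, $u$ is flat at infinity, so Theorem~\ref{thm:flat} applies.
\end{proof}

\end{document}
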